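# Exotic automorphisms of modular group algebras at odd primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automorphism of the group algebra $\mathbb F_pG$ of a finite $p$-group acts on the Frattini quotient of $G$. We show that, for every odd prime $p$, this action need not come from an automorphism of $G$. Hence the strong form of the modular isomorphism problem, which asks for a group isomorphism with prescribed linear part, fails at every prime. Our groups have class two and derived subgroup of order $p^2$, and there are examples defined over $\mathbb Z/p^m$ for every $m$. We deduce that small group algebras do not distinguish central Frattini extensions of class two. In the positive direction, we prove that a finite extension by an abelian $p$-group is determined by its graded modular group algebra.

## 1. Introduction

The **modular isomorphism problem** asks whether a finite $p$-group $G$ is determined by the algebra $\mathbb F_pG$; see [Mar] for its history. García-Lucas, Margolis and del Río [GMR] found counterexamples for $p=2$. For odd primes, several of the known positive results prove something stronger: they replace a given algebra isomorphism by a group isomorphism which agrees with it to first order.

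Our main result (Theorem A) is that such a replacement is impossible in general, for each odd prime. As a consequence (Theorem B) we obtain non-isomorphic groups with isomorphic small group algebras. We do not settle the modular isomorphism problem itself for odd primes. In fact Theorem C shows that substitutions of the kind used here can never change the isomorphism type of the group.

### 1.1. Motivation: linear parts

Let $\Delta(G)$ be the augmentation ideal of $\mathbb F_pG$, and put $V(G)=G/\Phi(G)$. The map $g\mapsto g-1$ identifies $V(G)$ with $\Delta(G)/\Delta(G)^2$. Since $\Delta(G)$ is the radical, an algebra isomorphism $\mathbb F_pG\to\mathbb F_pH$ induces an isomorphism $V(G)\to V(H)$, its **linear part**.

**Question.** Is the linear part of every isomorphism $\mathbb F_pG\to\mathbb F_pH$ induced by an isomorphism $G\to H$?

For $p=2$ the answer is no, by [GMR]. To our knowledge no counterexample was known for odd $p$. The relevance of comparing algebra and group automorphisms goes back at least to Röhl [Rö], and there is good evidence on the positive side.

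- The answer is yes whenever $G$ has a normal complement in $1+\Delta(G)$ which is contained in $1+\Delta(G)^2$. This is the method of Sandling [San] for groups whose derived subgroup is central and elementary abelian.
- Tuzzolo [Tu1] treats odd $p$ and groups with Jennings subgroup $D_{p+1}(G)=1$, assuming that $G/D_p(G)$ has class at most $p-2$ if $D_p(G)\ne1$. He shows that such groups are determined by their group algebras, and that every algebra automorphism is the product of a group automorphism and one with trivial linear part.
- Over $\mathbb Z_p$ the analogous statement holds for all finite $p$-groups, because group bases are conjugate by the theorems of Roggenkamp–Scott [RS] and Weiss [We].

### 1.2. The counterexample

Call an automorphism of $\mathbb F_pG$ **exotic** if its linear part is not induced by any automorphism of $G$.

**Theorem A** (3.3.1). Let $p$ be an odd prime and let $m\geq1$. There is a group $G$ of order $p^{3m+7}$ and class two, with cyclic derived subgroup of order $p^2$, such that $\mathbb F_pG$ has an exotic automorphism. This automorphism lifts to $(\mathbb Z/p^m)G$, and its linear part moves a line in $V(G)$ which is stable under $\operatorname{Aut}(G)$.

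So the failure already occurs for the smallest derived subgroups outside Sandling's class. The last assertion also limits a standard technique. Many characteristic subgroups are known to have relative augmentation ideals preserved by all algebra isomorphisms; see [MS, §2]. Theorem A gives a characteristic subgroup containing $\Phi(G)$ for which this is false.

The idea is as follows. Our group has generators $y,t,a,b$, with $[a,y]=c$, $[b,t]=c^p$ and $[a,b]=1$. Replacing $a$ by $ta$ disturbs the last relation. In the group one can repair it by replacing $b$ with $y^pb$, but this raises the order of $b$. In the algebra we have $c^p-1=(c-1)^p$, and this leaves room to repair the relation with a unit of smaller order. Nonlinear substitutions are likewise a known source of unexpected isomorphisms between enveloping algebras in positive characteristic [RU].

To turn the idea into an exact solution we use the integral logarithm of Oliver and Taylor, which makes the required equations linear.

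### 1.3. Small group algebras

Let $D\subseteq\Phi(E)$ be a central subgroup of order $p$ in a finite $p$-group $E$. The associated **small group algebra** is
$$s(E,D)=\mathbb F_pE/\Delta(D)\Delta(E).$$
The group $E$ embeds in its unit group. These algebras were studied by Hertweck and Soriano [HS] and by Tuzzolo [Tu2], as a first test in the search for counterexamples to the modular isomorphism problem.

**Theorem B** (4.2.1). For every odd prime $p$ there are non-isomorphic groups $E_1,E_2$ of order $p^{11}$ and class two, with central subgroups $D_i\subseteq E_i'$ of order $p$, such that
$$E_1/D_1\cong E_2/D_2\qquad\text{and}\qquad s(E_1,D_1)\cong s(E_2,D_2).$$

### 1.4. Graded isomorphisms

A surjection $G\to Q$ makes $\mathbb F_pG$ into a $Q$-graded algebra. The automorphism of Theorem A preserves such a grading, for which the kernel of $G\to Q$ is abelian. One might hope to adapt the construction to an isomorphism between the algebras of two different groups. Our last result rules this out.

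**Theorem C** (5.2.1). Let $p$ be any prime. Let $G\to Q$ and $H\to Q$ be surjections of finite groups whose kernels are abelian $p$-groups. If $\mathbb F_pG\cong\mathbb F_pH$ as $Q$-graded algebras, then $G\cong H$ over $Q$.

The proof uses a canonical retraction of the unit group of a commutative modular group algebra onto the group. This retraction does not respect linear parts, which is why Theorems A and C are compatible.

### 1.5. Notation and conventions

All groups whose group rings we form are finite. The prime $p$ is odd, except in Section 5. We put $[g,h]=ghg^{-1}h^{-1}$ and write $\varepsilon$ for augmentation maps. For a commutative ring $R$, the group of units of augmentation one in $RN$ is denoted by $U(RN)$. An automorphism of $N$ and its linear extension to $RN$ are denoted by the same letter.

In Sections 2 and 3 we fix $m\ge1$ and put $R=\mathbb Z/p^m$. The linear part of an augmented endomorphism of $RG$ means that of its reduction modulo $p$.

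### 1.6. Structure of the paper

Section 2 recalls the integral logarithm and sets out the equations to be solved. In Section 3 we solve them and prove Theorem A. Theorem B is proved in Section 4, and Theorem C in Section 5.

## 2. Preliminaries

Throughout this section, $N$ is a finite abelian $p$-group.

### 2.1. Twisting generators by units

**Lemma 2.1.1.** Let $G=N\rtimes(\langle a\rangle\times\langle b\rangle)$, where $a$ and $b$ have $p$-power orders $A$ and $B$. Suppose that $u_a,u_b\in U(RN)$ satisfy
$$\frac{b(u_a)}{u_a}=\frac{a(u_b)}{u_b},\qquad \prod_{i=0}^{A-1}a^i(u_a)=1,\qquad \prod_{i=0}^{B-1}b^i(u_b)=1. \tag{2.1}$$
Then there is an augmented automorphism $F$ of $RG$ which fixes $N$ pointwise and satisfies $F(a)=u_aa$ and $F(b)=u_bb$.

*Proof.* Since $RN$ is commutative, $u_aa$ and $u_bb$ act on $N$ by conjugation exactly as $a$ and $b$ do. We have
$$(u_aa)(u_bb)=u_a\,a(u_b)\,ab,\qquad (u_bb)(u_aa)=u_b\,b(u_a)\,ab,$$
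so the first equation says that these two elements commute. The other equations say that $(u_aa)^A=(u_bb)^B=1$. Hence $F$ exists as an augmented endomorphism.

The algebra $RG$ is a free left $RN$-module on the elements $a^ib^j$. The map $F$ is $RN$-linear and multiplies each of these elements by a unit of $RN$. So it is bijective. ∎

### 2.2. The integral logarithm

Let $I$ be the augmentation ideal of $\mathbb Z_pN$. Let $\varphi$ be the $\mathbb Z_p$-algebra endomorphism of $\mathbb Z_pN$ given by $\varphi(g)=g^p$ for $g\in N$. Define a homomorphism from the additive group of $\mathbb Z_pN$ to $N$ by
$$\pi\Big(\sum x_gg\Big)=\prod g^{x_g}.$$
It induces the usual isomorphism $I/I^2\cong N$. In particular
$$I^2=I\cap\ker\pi,\qquad 1+I=N\times(1+I^2).$$

We use the following case of a theorem of Oliver and Taylor.

**Theorem 2.2.1** ([Ol, Chapters 6 and 7]). For $p$ odd, the formula
$$\Gamma(u)=\log u-\tfrac1p\,\varphi(\log u)$$
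defines a homomorphism $1+I\to I$, and the sequence
$$1\longrightarrow N\longrightarrow 1+I\xrightarrow{\ \Gamma\ }I\xrightarrow{\ \pi\ }N\longrightarrow1$$
is exact.

Thus $\Gamma$ restricts to an isomorphism from the multiplicative group $1+I^2$ to the additive group $I^2$.

**Definition 2.2.2.** Let $\lambda:I^2\to U(RN)$ be the inverse of this isomorphism, followed by reduction modulo $p^m$.

**Proposition 2.2.3.** The map $\lambda$ has the following properties.

i) It is an $\operatorname{Aut}(N)$-equivariant homomorphism.

ii) Modulo $p$, its values lie in $1+\Delta(N)^2$.

iii) If $x\in I$, then $(p-\varphi)x\in I^2$ and
$$\lambda\big(p^{m-1}(p-\varphi)x\big)=\pi(x)^{-p^m}.$$

*Proof.* Part i) holds because automorphisms of $N$ commute with $\log$ and $\varphi$. Part ii) is immediate from the definition.

For iii), we have $\pi(\varphi x)=\pi(x)^p$, so $(p-\varphi)x\in I\cap\ker\pi=I^2$. Put $e=\exp(p^mx)$. This series converges because $p$ is odd, and
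$$e\equiv1\pmod{p^m},\qquad e\equiv1+p^mx\pmod{I^2}.$$
Hence $e\,\pi(x)^{-p^m}$ lies in $1+I^2$. Its image under $\Gamma$ is $p^{m-1}(p-\varphi)x$, and its reduction modulo $p^m$ is $\pi(x)^{-p^m}$. ∎

## 3. The exotic automorphism

We first define the group and find a characteristic line in its Frattini quotient. We then solve (2.1) by units which move this line.

### 3.1. The group

**Setup 3.1.1.** Let $N=\langle y\rangle\times\langle t\rangle$, where $y$ has order $p^{m+3}$ and $t$ has order $p$. Put
$$c=y^{p^{m+1}},\qquad z=c^p.$$
These elements have orders $p^2$ and $p$ respectively. Let $Q=\langle a\rangle\times\langle b\rangle$, where $a$ has order $p^{m+2}$ and $b$ has order $p^{m+1}$. Let $Q$ act on $N$ by
$$a(y)=yc,\quad a(t)=t,\qquad b(y)=y,\quad b(t)=tz.$$
Both automorphisms fix $c$. They commute and have orders $p^2$ and $p$, so the action is well defined. Put $G=N\rtimes Q$.

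The group $G$ has order $p^{3m+7}$, and its derived subgroup is the central subgroup $\langle c\rangle$. We have $\Phi(G)=\langle y^p,a^p,b^p\rangle$, and the images $\bar y,\bar t,\bar a,\bar b$ form a basis of $V(G)$.

**Proposition 3.1.2.** Put $\Omega=\{g\in G: g^{p^{m+1}}=1\}$. Then
$$\Omega=\langle y^{p^2},t,a^p,b\rangle,\qquad C_G(\Omega)=\langle a\rangle\Phi(G).$$
In particular, every automorphism of $G$ preserves the line $\mathbb F_p\bar a\subseteq V(G)$.

*Proof.* Put $q=p^{m+1}$. Since $G$ has class two and $p^2$ divides $\binom q2$, the map $g\mapsto g^q$ is a homomorphism. It sends $g=y^it^ja^kb^l$ to $c^ia^{kq}$. This is trivial exactly when $p^2\mid i$ and $p\mid k$, which gives the description of $\Omega$.

The element $y^{p^2}$ is central. For the other generators of $\Omega$ we have
$$[g,t]=z^l,\qquad [a^p,g]=z^i,\qquad [b,g]=z^j.$$
So $g$ centralises $\Omega$ exactly when $i,j,l$ are all divisible by $p$. The final assertion follows because $C_G(\Omega)$ is characteristic. ∎

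### 3.2. The units

In $\mathbb Z_pN$, put
$$S=\sum_{i=0}^{p-1}c^i,\qquad Z=\sum_{i=0}^{p-1}z^i,\qquad v=\prod_{i=0}^{p-1}yc^i=y^pz^{(p-1)/2}.$$
We will use the identities
$$\begin{gathered}(c-1)S=z-1,\qquad \varphi(S)=Z,\qquad \varphi(Z)=p,\\ a(v)=vz,\qquad b(v)=v,\qquad v^p=y^{p^2}.\end{gathered} \tag{3.1}$$

**Definition 3.2.1.** Put
$$\gamma_a=(t-1)(y-v),\qquad \gamma_b=t\,(yS-v+1)-p.$$

Clearly $\gamma_a\in I^2$. We also have $\varepsilon(\gamma_b)=0$ and
$$\pi(\gamma_b)=(t^pv)(tv)^{-1}t=1,$$
so $\gamma_b\in I^2$. We may therefore define
$$u_a=t\,\lambda(\gamma_a),\qquad u_b=v\,\lambda(\gamma_b).$$
The next three lemmas verify the three equations of (2.1).

**Lemma 3.2.2.** We have $b(u_a)/u_a=a(u_b)/u_b$.

*Proof.* By (3.1),
$$\begin{aligned} b(\gamma_a)-\gamma_a&=t(z-1)(y-v),\\ a(\gamma_b)-\gamma_b&=t\big(y(c-1)S-v(z-1)\big)=t(z-1)(y-v).\end{aligned}$$
Moreover $b(t)/t=z=a(v)/v$. By 2.2.3 i), both sides of the required equation equal $z\,\lambda\big(t(z-1)(y-v)\big)$. ∎

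**Lemma 3.2.3.** We have $\prod_{i=0}^{p^{m+2}-1}a^i(u_a)=1$.

*Proof.* Put $x=\sum_{i=0}^{p^2-1}a^i(\gamma_a)$. Since $a$ fixes $t$ and acts with order $p^2$, the product equals
$$t^{p^{m+2}}\lambda(p^mx)=\lambda(p^mx).$$
The element $x$ is divisible by $t-1$, so $\varphi(x)=0$. It lies in $I^2$, so $\pi(x)=1$. Hence 2.2.3 iii) gives
$$\lambda(p^mx)=\lambda\big(p^{m-1}(p-\varphi)x\big)=1.$$
∎

The last equation is the decisive one, since the group element $v$ alone does not satisfy it.

**Lemma 3.2.4.** We have $\prod_{i=0}^{p^{m+1}-1}b^i(u_b)=1$.

*Proof.* Put
$$w=\sum_{i=0}^{p-1}b^i(\gamma_b)=tZ\,(yS-v+1)-p^2\in I^2.$$
Since $b$ fixes $v$ and acts with order $p$, the product equals
$$v^{p^{m+1}}\lambda(p^mw)=z\,\lambda(p^mw).$$

Now put $w'=y^pZ-p\in I$. Using (3.1) we compute
$$\varphi(w)=p\,(y^pZ-y^{p^2}+1)-p^2=(p-\varphi)w'.$$
It follows that $pw=(p-\varphi)(w+w')$. Moreover $\pi(w)=1$, and
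$$\pi(w')=y^{p^2}z^{p(p-1)/2}=y^{p^2}.$$
Therefore 2.2.3 iii) gives
$$\lambda(p^mw)=\pi(w+w')^{-p^m}=y^{-p^{m+2}}=z^{-1},$$
as required. ∎

### 3.3. The linear part

**Theorem 3.3.1.** In Setup 3.1.1, the algebra $RG$ has an augmented automorphism $F$ whose linear part is the transvection
$$\bar y\mapsto\bar y,\qquad \bar t\mapsto\bar t,\qquad \bar a\mapsto\bar a+\bar t,\qquad \bar b\mapsto\bar b.$$
No automorphism of $G$ induces this map on $V(G)$.

*Proof.* By 3.2.2, 3.2.3 and 3.2.4, we may apply 2.1.1 to $u_a$ and $u_b$. Reduce the resulting automorphism modulo $p$. Since $v\in\Phi(N)$, part ii) of 2.2.3 gives
$$u_a\equiv t,\qquad u_b\equiv1\pmod{\Delta(N)^2}.$$
This determines the linear part. It moves the line $\mathbb F_p\bar a$, so by 3.1.2 it is not induced by an automorphism of $G$. ∎

The discrepancy between the two automorphism groups can be arbitrarily large.

**Corollary 3.3.2.** Let $n\ge1$. Inside $\operatorname{GL}(V(G^n))$, the image of $\operatorname{Aut}(G^n)$ has index at least $p^n$ in the image of $\operatorname{Aut}(\mathbb F_p[G^n])$.

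*Proof.* The linear parts of the automorphisms $F^{i_1}\otimes\dots\otimes F^{i_n}$ form a group of order $p^n$. Only its identity element preserves the span of the $n$ copies of $\bar a$. By 3.1.2 this span is the image of the characteristic subgroup $C_{G^n}(\Omega^n)$, so all group automorphisms preserve it. ∎

## 4. Small group algebras

In this section $G$ is the group of Setup 3.1.1 with $m=1$, and $F$ is the automorphism of 3.3.1.

### 4.1. Extensions defined by cup products

Let $\chi,\psi:G\to\mathbb F_p$ be homomorphisms to the additive group. Define a group $E(\chi,\psi)$ on the set $G\times\mathbb F_p$ by
$$(g,\alpha)(h,\beta)=\big(gh,\ \alpha+\beta+\chi(g)\psi(h)\big).$$
It is a central extension of $G$ by $D=\{1\}\times\mathbb F_p$. Its commutators are
$$[(g,\alpha),(h,\beta)]=\big([g,h],\ \chi(g)\psi(h)-\chi(h)\psi(g)\big). \tag{4.1}$$
In particular it has class two.

Extend $\chi$ and $\psi$ linearly to $\mathbb F_pG$. The extensions vanish on $1$ and on $\Delta(G)^2$. Hence $\chi F$ and $\psi F$ again come from homomorphisms $G\to\mathbb F_p$, and they depend only on the linear part of $F$.

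**Lemma 4.1.1.** There is an isomorphism $s(E(\chi F,\psi F),D)\cong s(E(\chi,\psi),D)$.

*Proof.* Write $E=E(\chi,\psi)$ and $d=(1,1)$. The kernel of $s(E,D)\to\mathbb F_pG$ is one-dimensional and spanned by $d-1$. The group $E$ acts trivially on it from both sides.

The section $g\mapsto(g,0)$ therefore identifies $s(E,D)$ with $\mathbb F_pG\oplus\mathbb F_p$, with product
$$(x,\alpha)(x',\beta)=\big(xx',\ \varepsilon(x)\beta+\alpha\varepsilon(x')+\chi(x)\psi(x')\big).$$
The same description holds for the pair $(\chi F,\psi F)$. So $(x,\alpha)\mapsto(F(x),\alpha)$ is the required isomorphism. ∎

### 4.2. The two groups

Let $y^*,t^*,a^*,b^*$ be the basis dual to $\bar y,\bar t,\bar a,\bar b$.

**Theorem 4.2.1.** Put $E_1=E(t^*,b^*)$ and $E_2=E(t^*+a^*,b^*)$. Then $D\subseteq E_i'$ for $i=1,2$, and $s(E_1,D)\cong s(E_2,D)$. The groups $E_1$ and $E_2$ are not isomorphic.

*Proof.* In both groups, (4.1) gives
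$$[(a,0),(y,0)]=(c,0),\qquad [(b,0),(t,0)]=(c^p,-1).$$
Hence $D\subseteq E_i'$. By 3.3.1 we have $t^*F=t^*+a^*$ and $b^*F=b^*$, so the small group algebras are isomorphic by 4.1.1.

In both groups $(g,\alpha)^{p^2}=(g^{p^2},0)$. Thus the elements of order dividing $p^2$ form the preimage $\widetilde\Omega_i$ of $\Omega$. We compare the centralisers of these two subgroups.

The character $b^*$ vanishes on $C_G(\Omega)=\langle a\rangle\Phi(G)$, but not on $\Omega$. So by (4.1), an element $(g,\alpha)$ of $E(\chi,b^*)$ centralises the preimage of $\Omega$ exactly when
$$g\in\langle a\rangle\Phi(G)\quad\text{and}\quad\chi(g)=0.$$
For $\chi=t^*$ the second condition follows from the first. For $\chi=t^*+a^*$ it cuts out a subgroup of index $p$. Therefore
$$|C_{E_1}(\widetilde\Omega_1)|=p\,|C_{E_2}(\widetilde\Omega_2)|,$$
and $E_1\not\cong E_2$. ∎

## 5. Graded isomorphisms

In this section $p$ is any prime. For a finite abelian $p$-group $N$ we abbreviate $U(\mathbb F_pN)$ to $U(N)$.

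### 5.1. A canonical retraction

Let $\partial:\mathbb Z_pN\to\mathbb Z_pN\otimes N$ be the derivation given by $\partial g=g\otimes g$ for $g\in N$. Let $\tau:\mathbb Z_pN\otimes N\to N$ extract the coefficient of the identity element in the first factor. Note that $\tau\partial$ is the trivial map. The following construction is an algebraic analogue of the winding number.

**Proposition 5.1.1.** For $u\in U(N)$, choose a lift $\tilde u\in(\mathbb Z_pN)^\times$ and put
$$r(u)=\tau(\tilde u^{-1}\partial\tilde u).$$

i) This defines an $\operatorname{Aut}(N)$-equivariant homomorphism $r:U(N)\to N$ which is the identity on $N$.

ii) If $L\subseteq N$ is elementary abelian, then $r$ restricts on $U(L)$ to the natural map $1+\Delta(L)\to\Delta(L)/\Delta(L)^2\cong L$.

*Proof.* The logarithmic derivative $\tilde u\mapsto\tilde u^{-1}\partial\tilde u$ is a homomorphism. If $\tilde u=1+px$, then
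$$\log\tilde u=\sum_{i\geq1}(-1)^{i-1}\frac{p^i}{i}x^i$$
converges in $\mathbb Z_pN$, and $\tilde u^{-1}\partial\tilde u=\partial\log\tilde u$ is killed by $\tau$. So $r(u)$ is independent of the lift. The remaining assertions of i) follow from the definition.

For ii), write $u=\sum_{g\in L}u_gg$ and choose the lift in $\mathbb Z_pL$. Since $L$ has exponent dividing $p$, we may compute modulo $p$, where $u^{-1}=u^{p-1}$. Writing the values in $L$ additively, we obtain
$$r(u)=\sum_{g_1\cdots g_p=1}u_{g_1}\cdots u_{g_p}\cdot g_p.$$
Group the tuples into orbits under cyclic rotation. An orbit of length $p$ contributes a multiple of the sum of its entries, which is zero. The constant tuples contribute $\sum u_g^p\cdot g=\sum u_g\cdot g$. This is the class of $u-1$ in $\Delta(L)/\Delta(L)^2$. ∎

**Remark 5.1.2.** For the group $N$ of Setup 3.1.1, no $\operatorname{Aut}(N)$-equivariant homomorphism $U(N)\to N$ lifts the natural map $U(N)\to V(N)$. Otherwise the images of $u_a$ and $u_b$ would be a solution of (2.1) in $N$. They would then define an automorphism of $G$ inducing the transvection of 3.3.1.

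### 5.2. Recovering the group

We apply the retraction to a graded isomorphism. The resulting homomorphism is controlled only on the last nontrivial power subgroup of the kernel, so we recover the rest of the group by induction and cancellation.

**Theorem 5.2.1.** Let $G\to Q$ and $H\to Q$ be surjections of finite groups whose kernels $N$ and $M$ are abelian $p$-groups. If there is a $Q$-graded algebra isomorphism $\theta:\mathbb F_pH\to\mathbb F_pG$, then $G\cong H$ over $Q$.

*Proof.* Replacing $\theta(h)$ by $\varepsilon(\theta(h))^{-1}\theta(h)$ for $h\in H$, we may assume that $\theta$ is augmented. It restricts to an isomorphism $\mathbb F_pM\to\mathbb F_pN$. Since $N$ and $U(N)$ have the same exponent, $N$ and $M$ have a common exponent $p^n$. We use induction on $n$. The case $n=0$ is trivial.

*Step 1: homomorphisms in both directions.* Each $\theta(h)$ is a homogeneous unit of augmentation one, so it lies in the group $U(N)G$. By 5.1.1 i), the subgroup $\ker r$ is a normal complement to $G$ in $U(N)G$. Projecting along it gives a homomorphism $f:H\to G$ over $Q$. In the same way, $\theta^{-1}$ gives a homomorphism $f':G\to H$ over $Q$.

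Put $N_0=N^{p^{n-1}}$ and $M_0=M^{p^{n-1}}$. These groups are elementary abelian. The algebra $\mathbb F_pN_0$ is the set of $p^{n-1}$-th powers in $\mathbb F_pN$, and likewise for $M_0$. Thus $\theta(\mathbb F_pM_0)=\mathbb F_pN_0$. By 5.1.1 ii), the maps $f|_{M_0}$ and $f'|_{N_0}$ are the linear parts of this isomorphism and of its inverse. So they are mutually inverse.

*Step 2: a common retract.* Choose $j\ge1$ such that $(ff')^j$ and $(f'f)^j$ are both idempotent. Write $G_1,H_1$ for their images and $K,L$ for their kernels. Since both maps lie over $Q$, we have $K\subseteq N$ and $L\subseteq M$. Hence
$$G=K\rtimes G_1,\qquad H=L\rtimes H_1,$$
where the actions factor through $Q$.

The map $f'$ restricts to an isomorphism $G_1\to H_1$ over $Q$. By Step 1 we have $N_0\subseteq G_1$ and $M_0\subseteq H_1$, and $f'(N_0)=M_0$. It remains to prove that $K\cong L$ as $Q$-modules.

*Step 3: cancellation.* The map $\theta$ induces a graded isomorphism $\mathbb F_p[H/M_0]\to\mathbb F_p[G/N_0]$. Put $P=G_1/N_0\cong H_1/M_0$. By induction,
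$$K\rtimes P\cong L\rtimes P\quad\text{over }Q. \tag{5.1}$$

For a finite group $X$ over $Q$, let $I_X$ be the augmentation ideal of $\mathbb ZX$, and put
$$\mathcal D(X)=(\mathbb Z/p^n)Q\otimes_{\mathbb ZX}I_X.$$
This finite module represents the functor of crossed homomorphisms $Z^1(X,-)$ on $(\mathbb Z/p^n)Q$-modules. Restriction to $K$ and to $P$ gives a natural isomorphism
$$Z^1(K\rtimes P,-)\cong\operatorname{Hom}_Q(K,-)\oplus Z^1(P,-).$$
So $\mathcal D(K\rtimes P)\cong K\oplus\mathcal D(P)$, and similarly for $L$. Now (5.1) gives
$$K\oplus\mathcal D(P)\cong L\oplus\mathcal D(P).$$
The Krull–Schmidt theorem yields $K\cong L$, which completes the proof. ∎

Applying the theorem to split extensions gives an equivariant form of Deskins's theorem [De], which says that finite abelian $p$-groups are determined by their modular group algebras.

**Corollary 5.2.2.** Let a finite group $Q$ act on finite abelian $p$-groups $N$ and $M$. If there is a $Q$-equivariant algebra isomorphism $\mathbb F_pN\cong\mathbb F_pM$, then $N\cong M$ as $Q$-modules.
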